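# A short proof of Lesch's determinant formula for regular singular Sturm–Liouville operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lesch expressed the zeta determinant of a Sturm–Liouville operator with inverse-square singularities at both endpoints as an explicit multiple of a Wronskian. We prove his formula in full with one Volterra iteration, Mercer's theorem and one Mellin integral. The operator is never deformed, and no resolvent expansion is assumed. The argument also proves that the determinant exists, and it needs no smoothness of the potential.

## 1. The theorem

Let $q\in L^1_{\rm loc}(0,1)$ be real and let $\ell=-d^2/dx^2+q$. At the endpoint $0$ we assume one of the following.

**(D)** For some $\nu\ge0$ and $0<\delta<1$,
$$q(x)=\frac{\nu^2-1/4}{x^2}+V(x),\qquad \int_0^{1/2}x^{1-\delta}|V(x)|\,dx<\infty .$$
The boundary condition is $f(x)=o(\theta(x))$ as $x\to0$, where
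$$\theta(x)=x^{\nu+1/2}\int_x^1t^{-2\nu-1}\,dt .$$

**(R)** The potential $q$ is integrable near $0$, and the boundary condition is $f'(0)+Af(0)=0$ with $A\in\mathbb R$. Here we put $\nu=-1/2$ and $V=q$.

At the endpoint $1$ we assume (D) or (R) after the reflection $x\mapsto1-x$. We write $\nu_0,\nu_1$ for the two values of $\nu$, and fix one $\delta\in(0,1)$ that works at both ends.

Let $L$ be $\ell$ acting on those $f\in L^2(0,1)$ for which $f,f'$ are locally absolutely continuous, $\ell f\in L^2$, and both boundary conditions hold.

A solution is *normalized at* $0$ if it satisfies the boundary condition there and is asymptotic to $x^{\nu_0+1/2}$. Normalization at $1$ is defined by reflection. We write $W(f,g)=fg'-f'g$.

Let $\zeta_L(s)=\sum\lambda^{-s}$, summed over the nonzero eigenvalues, with $\lambda^{-s}=e^{-i\pi s}|\lambda|^{-s}$ for $\lambda<0$. Put $\det_\zeta L=\exp(-\zeta_L'(0))$ if $L$ is invertible, and $\det_\zeta L=0$ otherwise.

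**Theorem.** *The operator $L$ is self-adjoint and bounded below, with discrete spectrum. The series $\zeta_L(s)$ converges for $\operatorname{Re}s>1/2$, continues meromorphically to $\operatorname{Re}s>-\delta/2$, and is regular at $0$. If $\varphi$ and $\psi$ are the solutions of $\ell f=0$ normalized at $0$ and $1$ respectively, then*
$$\det\nolimits_\zeta L=\frac{\pi\,W(\psi,\varphi)}{2^{\nu_0+\nu_1}\,\Gamma(\nu_0+1)\,\Gamma(\nu_1+1)}. \tag{1}$$

This contains every case of the main theorem of Lesch [1].

- At a singular end he takes $q(x)=x^{-2}a(x^{1/N})$, with $a$ smooth and $a(0)=\nu^2-1/4$. Then $V=O(x^{1/N-2})$, so (D) holds for any $\delta<1/N$. We have $\theta\sim x^{1/2-\nu}/(2\nu)$ for $\nu>0$ and $\theta=-\sqrt x\log x$ for $\nu=0$. Hence $f=o(\theta)$ is exactly his Friedrichs condition $R_0f=0$.
- At an end where $q$ is continuous, his Dirichlet condition is (D) with $\nu=1/2$, and his generalized Neumann condition is (R).

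## 2. Earlier work and what is new

For smooth potentials, Levit and Smilansky [2] obtained (1) up to a constant. Burghelea, Friedlander and Kappeler [3] found the constant.

Lesch's proof [1] of the singular case starts from the resolvent trace expansion of Brüning and Seeley [4], as extended by Brüning and Lesch. It then uses:

- a resolvent parametrix with weighted Hilbert–Schmidt estimates;
- three variation formulas, in the potential, the boundary condition and $\nu$;
- the determinant of a model operator, computed from regularized Bessel integrals.

He sketches a second proof, in which the spectrum of the Jacobi operator replaces the model computation and the variation in $\nu$. Lesch and Vertman [5] extend the variational method to rough potentials and other boundary conditions at one singular end. They use both [4] and the model determinant from [1].

The contour method of Kirsten and McKane [6] was applied to explicit Bessel potentials by Kirsten, Loya and Park [7] and by Vertman [8]. Hartmann and Spreafico [9] use large-parameter asymptotics of normalized solutions for the operators arising on deformed cones. Fucci, Piorkowski and Stanfill [10, 11] give characteristic functions and contour representations of $\zeta_L$ for general singular problems. To evaluate a determinant from these, one must still supply the asymptotics of the characteristic function.

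**What is new** is a short, self-contained proof of the whole theorem. Let $F(z)$ be the Wronskian of the normalized solutions of $(\ell+z)f=0$. We find the growth of $F$ as $z\to+\infty$, write $F$ as a product over the eigenvalues, and read off the determinant. Three observations keep this short.

1. One positive Volterra kernel gives the existence, analyticity and asymptotics of the normalized solutions, for every $\nu$.
2. The asymptotics of $F$ follow from the *values* of the solutions on $[1/3,2/3]$, for *real* $z$. No asymptotic formula is differentiated.
3. The Green kernel is continuous on the *closed* square, even at singular ends. Mercer's theorem therefore gives the product formula, with no growth estimate for complex $z$ and no Hadamard factorization.

The individual techniques are classical. Reading the determinant from a constant term at infinity goes back to Voros [12] and Friedlander [13]; see also [3, 14]. For Volterra iteration around Bessel solutions, see [15]. Versions of the Wronskian identity in Section 4 appear in [1, 2, 10]. We prove what we need of each.

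Besides basic analysis and the spectral theorem for compact operators, we use two textbook facts.

**Bessel functions** [16, §§10.25, 10.40]. For $\nu\ge0$, the function $\sqrt x\,I_\nu(x)$ is positive on $(0,\infty)$ and solves $u''=\big((\nu^2-\frac14)x^{-2}+1\big)u$. Moreover,
$$I_\nu(x)\sim\frac{(x/2)^\nu}{\Gamma(\nu+1)}\quad(x\to0),\qquad I_\nu(x)=\frac{e^x}{\sqrt{2\pi x}}\big(1+O(1/x)\big)\quad(x\to\infty).$$

**Mercer's theorem** [17, §98]. If a continuous real symmetric kernel $G$ on $[0,1]^2$ defines a nonnegative operator, then the sum of its eigenvalues is $\int_0^1G(x,x)\,dx$.

Throughout, a prime denotes $\partial_x$ and a dot denotes $\partial_z$. We put
$$c_\nu=\frac{2^\nu\Gamma(\nu+1)}{\sqrt{2\pi}},\qquad \kappa=2c_{\nu_0}c_{\nu_1}.$$
Then (1) reads $\det_\zeta L=F(0)/\kappa$.

## 3. Growth of the Wronskian

**Lemma 1.** *For each $z\in\mathbb C$, the equation $(\ell+z)f=0$ has a unique solution $\varphi(\cdot,z)$ normalized at $0$. With $\nu=\nu_0$, the following hold.*

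(a) *The solutions satisfying the boundary condition at $0$ are the multiples of $\varphi$. In case (D), every other solution is asymptotic at $0$ to a nonzero multiple of $\theta$.*

(b) *Both $\varphi$ and $\varphi'$ are entire in $z$ and real for real $z$. As $x\to0$ we have $\dot\varphi=o(\varphi)$, and in case (R) also $\dot\varphi'\to0$.*

(c) *As $k\to+\infty$, uniformly for $x\in[1/3,2/3]$,*
$$\varphi(x,k^2)=c_\nu k^{-\nu-1/2}e^{kx}\big(1+O(k^{-\delta})\big).$$

*Proof.* Let $k\ge1$, and in case (R) also $k\ge2|A|$. Define
$$u_k(x)=\begin{cases}\Gamma(\nu+1)(2/k)^\nu\sqrt x\,I_\nu(kx)&\text{in case (D)},\\[2pt] \cosh kx-(A/k)\sinh kx&\text{in case (R)}.\end{cases}$$
This function is positive on $(0,\infty)$ and is a normalized solution for $V=0$, $z=k^2$. It satisfies the estimate in (c) with error $O(1/k)$; note that $c_{-1/2}=1/2$. Put
$$w_k(t)=u_k(t)^2\int_t^\infty u_k(y)^{-2}\,dy .$$

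In case (R) we have $\frac14e^{kx}\le u_k(x)\le e^{kx}$, so $w_k\le8/k$.

In case (D) we have $w_k(t)=k^{-1}w_1(kt)$. By the Bessel asymptotics, $w_1$ is bounded at infinity. At $0$ it is $O(t)$ if $\nu>0$ and $O(t|\log t|)$ if $\nu=0$. Hence $w_1(t)\le Ct^{1-\delta}$ for all $t>0$, and so $w_k(t)\le Ck^{-\delta}t^{1-\delta}$.

Thus in both cases $w_k$ is bounded on $(0,1)$, and for each $a<1$,
$$\int_0^a w_k|V|\,dt=O(k^{-\delta}). \tag{2}$$

Fix $k$ and put $p=V+z-k^2$. The function $\varphi=u_kh$ solves $(\ell+z)\varphi=0$ exactly when $(u_k^2h')'=p\,u_k^2h$. We solve
$$h(x)=1+\int_0^x\Big(u_k(t)^2\int_t^xu_k(y)^{-2}\,dy\Big)\,p(t)h(t)\,dt$$
by iteration. The kernel in parentheses lies between $0$ and $w_k(t)$. By induction, the $n$th term of the iteration series is at most $\eta(x)^n/n!$ in modulus, where $\eta(x)=\int_0^xw_k|p|$. The series therefore converges uniformly for $x\in[0,a]$ and bounded $z$. Its sum satisfies
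$$|h(x)-1|\le e^{\eta(x)}-1,\qquad h'(x)=u_k(x)^{-2}\int_0^xu_k^2\,p\,h\,dt. \tag{3}$$
So $\varphi=u_kh$ is a solution and $\varphi\sim x^{\nu+1/2}$.

(a) In case (R), (3) gives $\varphi(0)=1$ and $\varphi'(0)=-A$, and the claim follows from uniqueness for the initial value problem. In case (D), the integral $\int_0^1t^{-2\nu-1}dt$ diverges. Hence $\varphi=o(\theta)$, while for small $x_0$ the second solution $\varphi(x)\int_x^{x_0}\varphi^{-2}$ is asymptotic to $\theta$. This proves (a). In particular, $\varphi$ is the unique normalized solution, so it does not depend on $k$.

(b) The terms of the series are real polynomials in $z$. So $z\mapsto h$ is entire with values in $C[0,a]$, and $h'(x)$ is entire by (3). Since $h(0)=1$ for all $z$, we get $\dot\varphi/\varphi=\dot h/h\to0$ as $x\to0$. In case (R), differentiating the formula for $h'$ in $z$ also gives $\dot h'\to0$, and hence $\dot\varphi'\to0$.

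(c) Take $z=k^2$, so that $p=V$. Then (2) and (3) give $h=1+O(k^{-\delta})$ on $[0,2/3]$. ∎

By reflection we obtain the solution $\psi(\cdot,z)$ normalized at $1$. The Wronskian
$$F(z)=W\big(\psi(\cdot,z),\varphi(\cdot,z)\big)$$
is independent of $x$ and entire in $z$.

**Lemma 2.** *As $k\to+\infty$,*
$$F(k^2)=\kappa\,k^{-\nu_0-\nu_1}e^k\big(1+O(k^{-\delta})\big).$$

*Proof.* For $z=k^2$ large, $\varphi$ and $\psi$ are positive on $[1/3,2/3]$. Integrate the identity
$$\Big(\log\frac\varphi\psi\Big)'=\frac{F}{\varphi\psi}$$
over this interval. Lemma 1(c) and its reflection give
$$\frac{2k}3+O(k^{-\delta})=\frac13\cdot\frac{F(k^2)}{c_{\nu_0}c_{\nu_1}k^{-\nu_0-\nu_1-1}e^k}\,\big(1+O(k^{-\delta})\big).$$
Solving for $F(k^2)$ proves the lemma. ∎

## 4. The Wronskian and the spectrum

By Lemma 2 we can choose $z_0$ such that $F(z)>0$ for all $z\ge z_0$.

**Lemma 3.** *The operator $L$ is self-adjoint with discrete spectrum. Its eigenvalues $\lambda_n$ exceed $-z_0$, and*
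$$\sum_n\frac1{\lambda_n+z}=\frac{\dot F(z)}{F(z)}\qquad(z\ge z_0). \tag{4}$$

*Proof.* Fix $z\ge z_0$ and put
$$G(x,y)=G(y,x)=\varphi(x)\psi(y)/F\qquad(x\le y).$$

*Step 1: $G$ is continuous on $[0,1]^2$.* The function $\varphi$ is continuous on $[0,1)$ and $\psi$ is continuous on $(0,1]$. So only the corners $(0,0)$ and $(1,1)$ need attention, and by reflection it suffices to treat the first.

In case (R), every solution is $C^1$ up to $0$. In case (D), Lemma 1(a) gives $|\psi(y)|\le C\theta(y)\le Cy^{1/2-\nu_0}|\log y|$ for $y\le1/2$. Hence $|\varphi(x)\psi(y)|\le C\sqrt{xy}\,|\log y|$ for $x\le y\le1/2$. Since $\psi$ is bounded on $[1/2,1]$, we obtain
$$|G(x,y)|\le C\sqrt{\min(x,y)}\qquad\text{whenever }\min(x,y)\le1/2. \tag{5}$$
So $G$ extends continuously to the corner.

*Step 2: $G$ is the kernel of $(L+z)^{-1}$.* For $g\in L^2$, the function $f(x)=\int_0^1G(x,y)g(y)\,dy$ is continuous on $[0,1]$, and
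$$Ff=\psi\int_0^x\varphi g+\varphi\int_x^1\psi g,\qquad Ff'=\psi'\int_0^x\varphi g+\varphi'\int_x^1\psi g .$$
Differentiating again gives $(\ell+z)f=g$.

In case (R), $(f(0),f'(0))$ is a multiple of $(\varphi(0),\varphi'(0))$. In case (D), (5) gives $f=O(\sqrt x)=o(\theta)$. So $f$ satisfies the boundary condition at $0$, and likewise at $1$. Also $L+z$ is injective, by Lemma 1(a) and $F\ne0$.

Thus $(L+z)^{-1}$ exists and has kernel $G$, so it is compact and self-adjoint. Therefore $L$ is self-adjoint with discrete spectrum. Since $L+z$ is invertible for every $z\ge z_0$, all eigenvalues exceed $-z_0$. So $(L+z)^{-1}$ is positive, and Mercer's theorem gives
$$\sum_n\frac1{\lambda_n+z}=\frac1F\int_0^1\varphi\psi\,dx .$$

*Step 3: $\int_0^1\varphi\psi\,dx=\dot F$.* Differentiating the equation in $z$ gives $\dot\varphi''=(q+z)\dot\varphi+\varphi$, so
$$W(\psi,\dot\varphi)'=\varphi\psi .$$
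The right side is bounded by Step 1. Hence $W(\psi,\dot\varphi)$ has a limit $\omega$ at $0$.

In case (R), $\omega=0$ by Lemma 1(b). In case (D), both $\varphi/\psi$ and $\dot\varphi/\psi$ tend to $0$, by Lemma 1(a) and (b). L'Hôpital's rule then gives
$$0=\lim_{x\to0}\frac{\dot\varphi}{\varphi}=\lim_{x\to0}\frac{(\dot\varphi/\psi)'}{(\varphi/\psi)'}=\lim_{x\to0}\frac{W(\psi,\dot\varphi)}{F}=\frac\omega F .$$

So in both cases $W(\psi,\dot\varphi)(x)=\int_0^x\varphi\psi$. By reflection, $W(\dot\psi,\varphi)(x)=\int_x^1\varphi\psi$. The sum of these two Wronskians is $\dot F$. ∎

## 5. Proof of the theorem

Let $m$ be the number of eigenvalues $\lambda_n\le0$. By Lemma 3, $m$ is finite and
$$P(z)=\prod_{\lambda_n>0}\Big(1+\frac z{\lambda_n}\Big)$$
is entire. We claim that, for some constant $B>0$,
$$F(z)=B\,P(z)\prod_{\lambda_n\le0}(z+\lambda_n)\qquad(z\in\mathbb C). \tag{6}$$
Indeed, on $[z_0,\infty)$ both $F$ and the product are positive, and by (4) they have the same logarithmic derivative. So (6) holds there, and hence everywhere by the identity theorem.

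Lemma 2 and (6) give, as $z\to+\infty$,
$$\log P(z)=\sqrt z+b\log z+c+r(z),\qquad r(z)=O(z^{-\delta/2}), \tag{7}$$
where $b=-m-\frac12(\nu_0+\nu_1)$ and $c=\log(\kappa/B)$.

For $\lambda>0$ and $0<s<1$, integration by parts and Euler's beta integral give
$$\lambda^{-s}=\frac{s\sin\pi s}{\pi}\int_0^\infty z^{-s-1}\log\Big(1+\frac z\lambda\Big)dz .$$
Take $1/2<s<1$ and sum over the positive eigenvalues. All terms are positive, so we may sum under the integral. The result is finite, because $\log P$ is $O(z)$ at $0$ and $O(\sqrt z)$ at infinity. Inserting (7) on $[1,\infty)$, we get
$$\zeta_+(s):=\sum_{\lambda_n>0}\lambda_n^{-s}=\frac{s\sin\pi s}{\pi}\left[\frac1{s-1/2}+\frac b{s^2}+\frac cs+H(s)\right], \tag{8}$$
where
$$H(s)=\int_0^1z^{-s-1}\log P(z)\,dz+\int_1^\infty z^{-s-1}r(z)\,dz .$$

In particular, the series $\zeta_+$ converges for $\operatorname{Re}s>1/2$. The function $H$ is holomorphic for $-\delta/2<\operatorname{Re}s<1$, so (8) continues $\zeta_+$ meromorphically to $\operatorname{Re}s>-\delta/2$. Since $s\sin(\pi s)/\pi=s^2+O(s^4)$, we find
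$$\zeta_+(s)=b+cs+O(s^2),\qquad\text{so}\qquad \exp(-\zeta_+'(0))=B/\kappa .$$

Each negative eigenvalue $\lambda$ adds the entire function $e^{-i\pi s}|\lambda|^{-s}$ to $\zeta_+$, and so multiplies the determinant by $\lambda$. A zero eigenvalue makes the determinant $0$ by definition. In every case, therefore,
$$\det\nolimits_\zeta L=\frac B\kappa\prod_{\lambda_n\le0}\lambda_n=\frac{F(0)}\kappa ,$$
by (6) at $z=0$. This is (1). ∎

## 6. A weaker hypothesis

The same proof applies when $\zeta_L'(0)$ is understood as a derivative from the right, as in [5].

**Proposition.** *At either or both ends, replace the integrability condition in (D) by*
$$\int_0^{1/2}x|V|\,dx<\infty\quad(\nu>0),\qquad\int_0^{1/2}x|\log x|\,|V|\,dx<\infty\quad(\nu=0).$$
*Then $\zeta_L$ continues meromorphically to $\operatorname{Re}s>0$, and has a limit and a right derivative at $0$ along the real axis. Formula (1) holds with this derivative.*

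*Proof.* The bounds on $w_1$ in Lemma 1 show that, for $k\ge1$ and $0<t<1$,
$$w_k(t)\le C\min(1/k,\,t)\quad(\nu>0),\qquad w_k(t)\le C\min\big(1/k,\,t(1+|\log t|)\big)\quad(\nu=0).$$
By dominated convergence, (2) holds with $o(1)$ in place of $O(k^{-\delta})$. Lemmas 1–3 follow with the same replacement, and in (7) we get $r(z)\to0$. Hence $H$ is holomorphic for $0<\operatorname{Re}s<1$, and $sH(s)\to0$ as $s\downarrow0$. Now (8) gives $\zeta_+(s)=b+cs+o(s)$, and the proof ends as before. ∎

For real potentials and the Friedrichs condition, this weakens the hypothesis of [5] by one logarithm and allows two singular ends. The complex potentials and non-Friedrichs singular boundary conditions of [5] lie outside Lesch's theorem and are not treated here.
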